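\documentclass[11pt]{amsart}
\usepackage{lmodern}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BC}{{\mathbb{C}}}
\newcommand{\BP}{{\mathbb{P}}}
\newcommand{\BQ}{{\mathbb{Q}}}
\newcommand{\BZ}{{\mathbb{Z}}}
\newcommand{\CP}{{\mathcal P}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\bsig}{\bar{\sigma}}
\newcommand{\ph}{{}^{\mathfrak{p}}h}

\begin{document}
\title[A short proof of ``Perverse = Hodge'']{A short proof of ``Perverse = Hodge'' for Lagrangian fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Shen and Yin that the perverse numbers of a Lagrangian fibration on a projective irreducible holomorphic symplectic variety are its Hodge numbers. By exponentiating two contraction operators, we write down an automorphism of the cohomology ring which carries the conjugate Hodge filtration to the perverse filtration. The construction needs neither the Looijenga--Lunts--Verbitsky algebra, nor hyper-K\"ahler metrics, nor deformation theory. It also shows at once that the perverse filtration is multiplicative.
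\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

\subsection{Perverse filtrations}
All varieties are defined over $\BC$.

A morphism $\pi: X \to Y$ of projective varieties, with $X$ nonsingular, endows each group $H^d(X, \BQ)$ with an increasing filtration $P_\bullet H^d(X, \BQ)$. This is the \emph{perverse filtration}, obtained by truncating $R\pi_*\BQ_X$ in the perverse $t$-structure. The dimensions of its graded pieces,
\[
\ph^{i,j}(X) = \dim \mathrm{Gr}^P_i H^{i+j}(X, \BQ),
\]
are the \emph{perverse numbers} of $\pi$. Our indexing is that of \cite{SY} and is recalled in Section \ref{sec:decomp}.

\subsection{Lagrangian fibrations}\label{sec:setup}
Let $M$ be a projective irreducible holomorphic symplectic variety of dimension $2n$. Thus $M$ is nonsingular and simply connected, and $H^0(M, \Omega^2_M) = \BC\sigma$ for a symplectic form $\sigma$. Let
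\[
\pi: M \to B
\]
be a Lagrangian fibration, that is, a surjective morphism with connected fibers onto a normal projective variety, whose general fiber is Lagrangian. We do not assume that $B$ is nonsingular.

Our aim is to give a simple proof of the following theorem, found by Shen and Yin as a compact counterpart of the $P=W$ conjecture of \cite{dCHM}.

\begin{thm}[Shen--Yin {\cite[Theorem 0.2]{SY}}]\label{thm:main}
For all $i, j$, we have
\[
\ph^{i,j}(M) = h^{i,j}(M).
\]
\end{thm}

We deduce it from a statement about the filtrations themselves. Fix an embedding $B \subset \BP^N$, and let $\beta \in H^2(M, \BQ)$ be the pullback of the hyperplane class.

\begin{thm}\label{thm:auto}
There is an automorphism $\Phi$ of the graded $\BC$-algebra $H^*(M, \BC)$ with $\Phi(\bsig) = \beta$. Any such automorphism satisfies
\begin{equation}\label{eq:PF}
P_kH^d(M, \BC) = \bigoplus_{i \leq k} \Phi\big(H^{i, d-i}(M)\big) \quad \textrm{for all } k, d.
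\end{equation}
\end{thm}

What is new here is a direct construction of $\Phi$, given by formula \eqref{eq:Phi} below.

\subsection{Earlier proofs}
The proof in \cite{SY} connects the Hodge decomposition to a splitting of the perverse filtration by a family of $\mathfrak{so}(5)$-actions. These lie in the Lie algebra of Looijenga--Lunts \cite{LL} and Verbitsky \cite{Ver96}, known as the LLV algebra. In her appendix to \cite{SY}, Voisin bounded the rank of $\beta^n$ by comparing $\beta$ with the symplectic forms on deformations of $M$.

The closest work to ours, and the shortest proof known to us, is that of Huybrechts and Mauri \cite[Sections 2.1 and 2.3]{HM}. Theorem \ref{thm:auto} is contained in their results, and the idea of reducing Theorem \ref{thm:main} to the existence of $\Phi$ is theirs. They obtain $\Phi$ by lifting isometries of the Beauville--Bogomolov form to the cohomology ring, for which they cite \cite[Proposition 3.4]{Sol}. That lifting carries the difficulty. It comes from the structure theorem for the LLV algebra, whose proof in \cite{LL, Ver96} combines Yau's theorem, commutation relations for hyper-K\"ahler metrics, and the local Torelli theorem.

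Two other proofs avoid this structure theorem. For $b_2(M) \geq 5$, Felisetti, Shen, and Yin \cite{FSY} use instead the arithmeticity of the monodromy group and the Borel density theorem. For $B$ nonsingular, Schnell \cite{Sch} derives Theorem \ref{thm:main} from a sheaf-theoretic symmetry, proved with Hodge modules and the BGG correspondence.

Like all of these, our proof uses the decomposition theorem package to handle the perverse filtration. Its only other ingredients are the Hodge decomposition, Serre duality, and linear algebra. We never change the complex structure of $M$, and we do not need the Beauville--Bogomolov form.

\subsection{Idea of the proof}
Contraction with a class $u \in H^1(M, T_M)$ is a derivation $D_u$ of $H^*(M, \BC)$ of Hodge type $(-1,1)$. It is nilpotent, so its exponential is a ring automorphism, and the same holds for its complex conjugate $\overline{D}_u$. The Lagrangian condition gives a class $u$, and Serre duality gives a class $v$, such that
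\[
\exp(\overline{D}_u)(\bsig) = \bsig + \beta = \exp(D_v)(\beta).
\]
We may therefore take
\begin{equation}\label{eq:Phi}
\Phi = \exp(-D_v) \circ \exp(\overline{D}_u).
\end{equation}

The operators $D_u$ are classical. They are known to lie in the LLV algebra, and they have been used to study derived equivalences; see \cite[Section 2]{Tae} and \cite{Ab}. Nilpotent elements of the LLV algebra attached to $\beta$ appear in \cite{HLSY}. Our choice of $u$ is suggested by Verbitsky's degenerate twistor deformation \cite{Ver15}, whose periods are $\sigma + t\beta$. Identities among differential forms also replace the hyper-K\"ahler metric in Schnell's construction of an $\mathfrak{so}(6)$-action \cite{Sch}. Finally, on $H^2(M, \BC)$ the formula \eqref{eq:Phi} is the familiar way of moving one isotropic vector to another by Eichler transvections. None of these results is needed below.

\section{Perverse filtrations}

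This section collects two standard facts, which together say that the perverse filtration is determined by cup product with $\beta$; compare \cite[Proposition 5.2.4]{dCM}. The notation of Section \ref{sec:setup} remains in force for the rest of the paper.

\subsection{Lefschetz gradings}
Let $L$ be an endomorphism of a finite-dimensional vector space $V$. We call a decomposition $V = \bigoplus_{j \in \BZ} V^j$ a \emph{Lefschetz grading} for $L$ if $L(V^j) \subset V^{j+2}$ for all $j$, and
\[
L^k: V^{n-k} \xrightarrow{\sim} V^{n+k} \quad \textrm{for all } k \geq 0.
\]
We write $V^{\geq m} = \bigoplus_{j \geq m} V^j$. The next lemma is the uniqueness of the weight filtration of a nilpotent operator \cite[Proposition 1.6.1]{Del}, and we recall its proof.

\begin{lem}\label{lem:unique}
All Lefschetz gradings for $L$ have the same subspaces $V^{\geq m}$.
\end{lem}

\begin{proof}
Let $k \geq 0$. The map $L^k: V^j \to V^{j+2k}$ is injective for $j \leq n-k$, since $L^{n-j}$ is injective on $V^j$. It is surjective for $j \geq n-k$, since $V^{j+2k} = L^s(V^{n-s})$ with $s = j+2k-n \geq k$. It follows that
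\[
V^{\geq n-k} = \big\{x \in V : L^{k+1}x \in V^{\geq n+k+2}\big\}, \quad V^{\geq n+k} = L^k\big(V^{\geq n-k}\big).
\]
So $L$ and $V^{\geq n+k+2}$ determine both $V^{\geq n-k}$ and $V^{\geq n+k}$. As $V^{\geq m} = 0$ for large $m$, the lemma follows by descending induction on $k$.
\end{proof}

\subsection{The decomposition theorem}\label{sec:decomp}
The perverse filtration of $\pi: M \to B$ is defined by\footnote{For a general map the shift in \cite{SY} is by $\dim M - r$, with $r$ the defect of semismallness. Here $r = n$, as in \cite{SY}, since all fibers of $\pi$ have dimension $n$ \cite{Mat}.}
\[
P_kH^d(M, \BQ) = \mathrm{Im}\Big\{ H^{d-n}\big(B, {}^{\mathfrak{p}}\tau_{\leq k}(R\pi_*\BQ_M[n])\big) \to H^d(M, \BQ) \Big\}.
\]
We use two theorems which hold for every morphism from a nonsingular projective variety to a projective variety; see \cite{BBD} and \cite[Theorems 2.1.1 and 2.1.4]{dCM}.
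\begin{enumerate}
\item[(a)] (Decomposition) There are perverse sheaves $\CP_i$ on $B$ and an isomorphism
\[
R\pi_*\BQ_M[n] \simeq \bigoplus_i \CP_i[-i] \quad \textrm{in } D^b_c(B).
\]
\item[(b)] (Hard Lefschetz) For an ample class $h \in H^2(B, \BQ)$, all $i$, and all $k \geq 0$, we have
\[
h^k: H^{-k}(B, \CP_i) \xrightarrow{\sim} H^k(B, \CP_i).
\]
\end{enumerate}

Fix an isomorphism as in (a), and set $G^{i,j} = H^{j-n}(B, \CP_i) \otimes \BC$. Then
\begin{equation}\label{eq:G}
H^d(M, \BC) = \bigoplus_i G^{i,d-i}, \quad P_kH^d(M, \BC) = \bigoplus_{i \leq k} G^{i,d-i}.
\end{equation}
The hyperplane class acts functorially on the cohomology of complexes on $B$, and on $H^*(B, R\pi_*\BQ_M) = H^*(M, \BQ)$ it acts as $\beta$. Hence $\beta\, G^{i,j} \subset G^{i,j+2}$. By (b), the spaces $\bigoplus_i G^{i,j}$, indexed by $j$, form a Lefschetz grading for cup product with $\beta$.

\section{Holomorphic symplectic varieties}

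We now turn to the Hodge side and construct the two derivations in \eqref{eq:Phi}. We write $A^{p,q}$ for the space of smooth $(p,q)$-forms on $M$, and $A^{0,q}(T_M)$ for the smooth $(0,q)$-forms with values in the holomorphic tangent bundle.

\subsection{The Hodge decomposition}\label{sec:hodge}
Every class in $H^{p,q}(M) \subset H^{p+q}(M, \BC)$ is represented by a $d$-closed $(p,q)$-form. Taking the Dolbeault class of such a form gives a well-defined isomorphism $H^{p,q}(M) \simeq H^q(M, \Omega^p_M)$; see \cite[Section 6.1.3]{Voi}. Both products are given by the wedge product, so we obtain an isomorphism of algebras
\begin{equation}\label{eq:dolb}
H^*(M, \BC) \simeq \bigoplus_{p,q} H^q(M, \Omega^p_M).
\end{equation}

By the linear algebra of a symplectic vector space, $\sigma^k: \Omega_M^{n-k} \to \Omega_M^{n+k}$ is an isomorphism of vector bundles for all $k \geq 0$. Applying $H^i(M, -)$ and then complex conjugation, we find
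\begin{equation}\label{eq:HL}
\bsig^k: H^{i,n-k}(M) \xrightarrow{\sim} H^{i,n+k}(M).
\end{equation}
Thus the spaces $\bigoplus_i H^{i,j}(M)$, indexed by $j$, form a Lefschetz grading for cup product with $\bsig$.

\subsection{Contractions}\label{sec:contr}
Let $u \in A^{0,1}(T_M)$. Locally we have $u = \sum_a \theta_a \otimes \xi_a$ with $(0,1)$-forms $\theta_a$ and holomorphic vector fields $\xi_a$. Contraction with $u$ is the operator
\[
C_u: A^{p,q} \to A^{p-1,q+1}, \quad C_u\varphi = \sum_a \theta_a \wedge \iota_{\xi_a}\varphi,
\]
where $\iota_\xi$ denotes the interior product. It does not depend on the local expression for $u$. Since $\iota_{\xi_a}$ is an odd derivation and $\theta_a$ has odd degree, we have
\[
C_u(\varphi \wedge \psi) = C_u\varphi \wedge \psi + \varphi \wedge C_u\psi.
\]

Suppose that $\dbar u = 0$, and take $\xi_a = \partial/\partial z_a$ in local coordinates. Then $\dbar\theta_a = 0$, so both $\theta_a \wedge (-)$ and $\iota_{\xi_a}$ anticommute with $\dbar$. Hence $C_u$ commutes with $\dbar$. By \eqref{eq:dolb}, it induces a derivation $D_u$ of $H^*(M, \BC)$ with
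\[
D_u\big(H^{p,q}(M)\big) \subset H^{p-1,q+1}(M).
\]
This derivation preserves the degree and is nilpotent. The same is true of its complex conjugate $\overline{D}_u$, defined by $\overline{D}_u(x) = \overline{D_u(\bar{x})}$. By the Leibniz rule, the exponentials of $D_u$ and $\overline{D}_u$ are automorphisms of the graded algebra $H^*(M, \BC)$.

\subsection{Two derivations}
Let $b \in A^{1,1}$ be the pullback of the Fubini--Study form under $M \to B \subset \BP^N$, normalized to represent $\beta$. The class $\beta$ is real of type $(1,1)$. It is nonzero, as it has positive degree on any curve not contracted by $\pi$.

The first lemma is where the Lagrangian condition is used.

\begin{lem}\label{lem:u}
There is a $\dbar$-closed $u \in A^{0,1}(T_M)$ with $D_u\sigma = \beta$ and $D_u\beta = 0$.
\end{lem}

\begin{proof}
The map $\xi \mapsto \iota_\xi\sigma$ is a holomorphic isomorphism $T_M \simeq \Omega^1_M$. So there is a unique $u \in A^{0,1}(T_M)$ with $C_u\sigma = b$, and $u$ is $\dbar$-closed because $b$ is. It remains to show that $C_ub = 0$.

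Over a standard affine chart of $\BP^N$, let $f_1, \dots, f_N$ be the pullbacks of the coordinate functions, and define holomorphic vector fields $\xi_a$ by $\iota_{\xi_a}\sigma = df_a$. Since $b$ is pulled back from $\BP^N$, there are $(0,1)$-forms $\theta_a$ with
\[
b = \sum_a \theta_a \wedge df_a, \quad \textrm{and hence} \quad u = \sum_a \theta_a \otimes \xi_a.
\]
Let $F$ be a general fiber of $\pi$. As $f_a$ is constant on $F$, the field $\xi_a$ is $\sigma$-orthogonal to $T_F$. As $F$ is Lagrangian, $\xi_a$ is then tangent to $F$. Therefore $df_c(\xi_a) = 0$ for all $a, c$ on a dense subset, and everywhere by continuity. So the derivation $C_u$ kills each $df_c$. It also kills each $\theta_c$, which has type $(0,1)$, and we conclude that $C_ub = 0$.
\end{proof}

The second lemma uses only that $\beta$ is a nonzero class of type $(1,1)$.

\begin{lem}\label{lem:v}
There is a $\dbar$-closed $v \in A^{0,1}(T_M)$ with $D_v\beta = \bsig$ and $D_v\bsig = 0$.
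\end{lem}

\begin{proof}
We have $D_v\bsig = 0$ for every $v$, since $\bsig$ has type $(0,2)$. The form $\sigma^n$ trivializes the canonical bundle, so Serre duality says that the pairing
\[
H^1(M, T_M) \times H^{2n-1}(M, \Omega^1_M) \to \BC, \quad ([v], x) \mapsto \int_M \sigma^n\, D_vx
\]
is perfect. By \eqref{eq:HL} with $i = 1$ and $k = n-1$, the class $\bsig^{n-1}\beta \in H^{2n-1}(M, \Omega^1_M)$ is nonzero. Hence there is a $v$ with
\[
0 \neq D_v(\bsig^{n-1}\beta) = \bsig^{n-1} D_v\beta.
\]
Then $D_v\beta$ is a nonzero element of $H^{0,2}(M) = \BC\bsig$, and we rescale $v$.
\end{proof}

\section{``Perverse \texorpdfstring{$=$}{=} Hodge'' and applications}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:auto}}
Take $u$ and $v$ as in Lemmas \ref{lem:u} and \ref{lem:v}. Since $\beta$ is real, we have $\overline{D}_u\bsig = \beta$ and $\overline{D}_u\beta = 0$. Therefore
\[
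\exp(\overline{D}_u)(\bsig) = \bsig + \beta = \exp(D_v)(\beta),
\]
and the graded algebra automorphism $\exp(-D_v) \circ \exp(\overline{D}_u)$ sends $\bsig$ to $\beta$.

Let $\Phi$ be any graded algebra automorphism with $\Phi(\bsig) = \beta$. It carries the Lefschetz grading for $\bsig$ of Section \ref{sec:hodge} to a Lefschetz grading for $\beta$. We compare the latter with the one of Section \ref{sec:decomp}. Lemma \ref{lem:unique} gives, for every $m$,
\[
\bigoplus_{j \geq m} \bigoplus_i G^{i,j} = \bigoplus_{j \geq m} \bigoplus_i \Phi\big(H^{i,j}(M)\big).
\]
Set $m = d-k$ and take the part of degree $d$. By \eqref{eq:G}, the result is \eqref{eq:PF}, which proves Theorem \ref{thm:auto}. In particular, $\Phi$ induces isomorphisms
\[
H^{i,j}(M) \xrightarrow{\sim} \mathrm{Gr}^P_iH^{i+j}(M, \BC),
\]
which proves Theorem \ref{thm:main}. \qed

\subsection{Applications}
Since $\Phi$ is a ring automorphism, we also recover \cite[Theorem A.1]{SY}.

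\begin{cor}\label{cor:mult}
For all $k, k', d, d'$, we have
\[
P_kH^d(M, \BQ) \cdot P_{k'}H^{d'}(M, \BQ) \subset P_{k+k'}H^{d+d'}(M, \BQ).
\]
\end{cor}

\begin{proof}
The inclusion can be checked after tensoring with $\BC$. It then follows from \eqref{eq:PF} and $H^{i,j}(M) \cdot H^{i',j'}(M) \subset H^{i+i',j+j'}(M)$.
\end{proof}

\begin{rmk}
The refinement \cite[Theorem 3.1]{SY} is phrased in terms of $\mathfrak{so}(5)$-actions attached to triples of classes which are orthogonal and of equal nonzero square for the Beauville--Bogomolov form $q_M$. It asserts that the weight decomposition of one such action is the Hodge decomposition, and that the weight decomposition of another splits the perverse filtration. The first assertion is Verbitsky's theorem \cite{Ver90} for a hyper-K\"ahler triple $(\omega_I, \omega_J, \omega_K)$. The second follows by applying the automorphism \eqref{eq:Phi} to this triple.

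Indeed, let $D$ be $D_v$ or $\overline{D}_u$. It vanishes on $H^{4n}(M, \BC)$ for reasons of type. By the Fujiki relation $\int_M w^{2n} = c\, q_M(w)^n$, where $c > 0$, the polynomial $t \mapsto q_M(\exp(tD)w)$ has constant $n$-th power, so it is constant. Hence $\Phi$ preserves $q_M$. Moreover, $\Phi$ conjugates the Lefschetz $\mathfrak{sl}_2$-triple of a class $w$ to that of $\Phi(w)$. The weight spaces for $(\Phi(\omega_I), \Phi(\omega_J), \Phi(\omega_K))$ are thus the spaces $\Phi(H^{i,j}(M))$, which split the perverse filtration by \eqref{eq:PF}. Unlike the splitting constructed in \cite{SY}, this one need not be defined over $\BQ$.
\end{rmk}

\subsection{An example}
Let $M$ be an elliptic $K3$ surface, and normalize $\sigma$ so that $\int_M \sigma\bsig = 1$. For $w \in H^1(M, T_M)$ and $x \in H^{1,1}(M)$, applying $D_w$ to the relation $\sigma x = 0$ gives
\[
D_wx = -\Big(\int_M x\, D_w\sigma\Big)\, \bsig.
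\]
Choose $\eta \in H^{1,1}(M)$ with $\eta^2 = 0$ and $\int_M \eta\beta = 1$. In Lemma \ref{lem:v} we may then take the class $v$ with $D_v\sigma = -\eta$. The automorphism \eqref{eq:Phi} acts on $H^2(M, \BC)$ by
\[
\bsig \mapsto \beta, \quad \beta \mapsto \beta - \bsig, \quad \eta \mapsto -\sigma, \quad \sigma \mapsto \sigma + \eta,
\]
and is the identity on the orthogonal complement of these four classes. So \eqref{eq:PF} reads
\[
P_0H^2(M, \BC) = \BC\beta, \quad P_1H^2(M, \BC) = \beta^\perp, \quad P_2H^2(M, \BC) = H^2(M, \BC),
\]
and the perverse numbers in degree $2$ are $1, 20, 1$.

\begin{thebibliography}{99}

\bibitem{Ab} R. Abuaf, \emph{Derived invariance of holomorphic two-forms and homological motives of stably holomorphically symplectic varieties}, arXiv:2611.11708.

\bibitem{BBD} A. A. Beilinson, J. Bernstein, and P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982), 5--171.

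\bibitem{dCHM} M. A. de Cataldo, T. Hausel, and L. Migliorini, \emph{Topology of Hitchin systems and Hodge theory of character varieties: the case $A_1$}, Ann. of Math. (2) 175 (2012), 1329--1407.

\bibitem{dCM} M. A. de Cataldo and L. Migliorini, \emph{The Hodge theory of algebraic maps}, Ann. Sci. \'Ecole Norm. Sup. (4) 38 (2005), 693--750.

\bibitem{Del} P. Deligne, \emph{La conjecture de Weil. II}, Publ. Math. Inst. Hautes \'Etudes Sci. 52 (1980), 137--252.

\bibitem{FSY} C. Felisetti, J. Shen, and Q. Yin, \emph{On intersection cohomology and Lagrangian fibrations of irreducible symplectic varieties}, Trans. Amer. Math. Soc. 375 (2022), 2987--3001.

\bibitem{HLSY} A. Harder, Z. Li, J. Shen, and Q. Yin, \emph{$P=W$ for Lagrangian fibrations and degenerations of hyper-K\"ahler manifolds}, Forum Math. Sigma 9 (2021), e50.

\bibitem{HM} D. Huybrechts and M. Mauri, \emph{Lagrangian fibrations}, Milan J. Math. 90 (2022), 459--483. Numbering as in arXiv:2108.10193.

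\bibitem{LL} E. Looijenga and V. A. Lunts, \emph{A Lie algebra attached to a projective variety}, Invent. Math. 129 (1997), 361--412.

\bibitem{Mat} D. Matsushita, \emph{Equidimensionality of Lagrangian fibrations on holomorphic symplectic manifolds}, Math. Res. Lett. 7 (2000), 389--391.

\bibitem{Sch} C. Schnell, \emph{Hodge theory and Lagrangian fibrations on holomorphic symplectic manifolds}, arXiv:2303.05364.

\bibitem{SY} J. Shen and Q. Yin, \emph{Topology of Lagrangian fibrations and Hodge theory of hyper-K\"ahler manifolds}, with an appendix by C. Voisin, Duke Math. J. 171 (2022), 209--241. Numbering as in arXiv:1812.10673.

\bibitem{Sol} A. Soldatenkov, \emph{On the Hodge structures of compact hyperk\"ahler manifolds}, arXiv:1905.07793.

\bibitem{Tae} L. Taelman, \emph{Derived equivalences of hyperk\"ahler varieties}, Geom. Topol. 27 (2023), 2649--2693.

\bibitem{Ver90} M. Verbitsky, \emph{Action of the Lie algebra of $SO(5)$ on the cohomology of a hyper-K\"ahler manifold}, Funct. Anal. Appl. 24 (1990), 229--230.

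\bibitem{Ver96} M. Verbitsky, \emph{Cohomology of compact hyperk\"ahler manifolds and its applications}, Geom. Funct. Anal. 6 (1996), 601--611.

\bibitem{Ver15} M. Verbitsky, \emph{Degenerate twistor spaces for hyperk\"ahler manifolds}, J. Geom. Phys. 91 (2015), 2--11.

\bibitem{Voi} C. Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge Stud. Adv. Math. 76, Cambridge University Press, 2002.

\end{thebibliography}

\end{document}
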